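\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand\kD{\mathcal{D}}
\newcommand\kH{\mathcal{H}}
\newcommand\kK{\mathcal{K}}
\newcommand\kN{\mathcal{N}}
\newcommand\kO{\mathcal{O}}
\newcommand\kQ{\mathcal{Q}}
\newcommand\kR{\mathcal{R}}
\newcommand\kW{\mathcal{W}}
\newcommand\kX{\mathcal{X}}
\newcommand\gl{\mathfrak{l}}
\newcommand\gn{\mathfrak{n}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gu{\mathfrak{u}}
\newcommand\gz{\mathfrak{z}}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
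\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\title[Flags and the Poisson boundary of triangular matrices]{When flags give the Poisson boundary of triangular matrices in a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random walk of finite entropy on the invertible triangular matrices over a number field, and any set of places at each of which it has a logarithmic moment. We compute the entropy of its limit flags at these places. This gives a necessary and sufficient condition for the flags to be the Poisson boundary. In particular the theorem of Schapira \cite{Sch} still holds when summability over the places is required of the diagonal coefficients only. It can fail when no summability is required.
\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} 22D40; 28D20; 60B15; 60J50.

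\section{Introduction}

A random product of triangular matrices with coefficients in a number field has a limit flag in every completion in which it has a logarithmic moment. Schapira \cite{Sch} proved that these flags, taken at all places together, form the Poisson boundary, provided that the logarithmic moments of all coefficients have a finite sum over all places. This extended the result of Brofferio \cite{Bro} on rational affinities. Brofferio and Schapira \cite{BS} later treated $GL_d(\Q)$ under the same kind of hypothesis. The hypothesis is essential to these proofs, which count rational points in adelic balls. For discrete Zariski dense subgroups of semisimple Lie groups, Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} have shown that finite entropy is enough.

\vspace{0.2cm} Here we assume finite entropy and take an arbitrary set $S$ of places. We ask for a logarithmic moment at each place of $S$ separately, and for nothing at the other places. The flags may then be too small, even when $S$ contains every place. We determine exactly how much entropy they carry. Every unipotent normal subgroup gives an upper bound: the entropy of the quotient walk, plus the rate at which the walk contracts the subgroup. Our theorem says that the best of these bounds is attained. It therefore decides, for each walk and each $S$, whether the flags are the Poisson boundary. When they are not, it gives the entropy of the missing part, but we do not construct a model for that part.

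\vspace{0.2cm} Such a formula is related to the exact overlaps problem. For finitely many contracting affinities of $\R$ it is equivalent, by \cite{FH}, to the dimension formula for self-similar measures. Hochman \cite{Hoc} obtained the latter under exponential separation, and it was recently proved in general by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. See \cite{Rap} for diagonal systems and \cite{LPZ} for irreducible ones. In our setting the walk has infinite support, several fields occur together, and the unipotent group is not commutative and has neutral and expanded directions. No separation estimate is available.

We do not use these theorems, but we owe to that line of work the principle that entropy hidden at fine scales forces saturation in some direction. Our substitute for separation is Lemma \ref{scales}, for which we claim no priority. It relies on entropies averaged over translations and on decompositions into two-point laws, as used by Varj\'u \cite{Var}. Revealing a coarse trajectory and the rare increments at a small cost in entropy is the pin-down idea of \cite{CFFT}. Lemma \ref{lln} is a form of the law of large numbers of \cite{Kai91,Sch,BS}. The saturated direction will be found with the help of harmonic functions on a locally compact group containing the walk, a setting studied in \cite{Bro2}.

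\section{Statement of results}
\label{secresult}

Let $\K$ be a number field. We write $A(\K)$ for the group of invertible upper triangular matrices of size $d$, and $\gu(\K)$ for the Lie algebra of strictly upper triangular matrices. The letter $p$ denotes a prime number or $\infty$, with $\Q_\infty=\R$. If $v$ is a place above $p$, then $|\cdot|_v$ is normalized so as to extend $|\cdot|_p$.

Throughout, $\mu$ is a probability measure with countable support and finite entropy, and $\Gamma$ is the group generated by its support. The random walk is $x_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. Its asymptotic entropy is $h(\mu)=\lim H(x_n)/n$.

Let $\mu$ be such a measure on $A(\K)$. We call a place $v$ \textit{admissible} if
\begin{equation}
\label{moment}
\int \left(\ln^+\|a\|_v+\ln^+\|a^{-1}\|_v\right) d\mu(a)<\infty .
\end{equation}
Put $\phi_v(i)=\int\ln|a_{i,i}|_v\,d\mu(a)$. Let $C_v(\mu)$ be the quotient of $A(\K_v)$ by the subgroup of matrices such that $a_{i,j}=0$ whenever $\phi_v(i)<\phi_v(j)$. This is the Bruhat cell of the flag manifold considered in \cite{Sch}. If $v$ is admissible and $b\in C_v(\mu)$, then $x_nb$ converges a.s. to a point $\xi^v$ which does not depend on $b$. For a set $S$ of admissible places, let $\nu_S$ be the law of $(\xi^v)_{v\in S}$ on
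$$\mathbf{B}_S:=\prod_{v\in S}C_v(\mu).$$
This is a $\mu$-boundary. Its Furstenberg entropy is the mutual information
$$h_S:=I\big(g_1;(\xi^v)_{v\in S}\big).$$

Suppose that $\Gamma$ acts on a finite dimensional $\Q_p$-vector space $W$, and that the action is triangular over an algebraic closure. We call its diagonal characters $\alpha$ the \textit{weights} of $W$, and the numbers $\int\ln|\alpha|_p\,d\mu$ the \textit{exponents}. Let $\chi(W)$ be the sum of the absolute values of the negative exponents, counted with multiplicity. It is additive in exact sequences.

Let $\kN$ be the set of normal subgroups of $\Gamma$ made of unipotent matrices. For $N\in\kN$, let $\mu_N$ be the image of $\mu$ in $\Gamma/N$, let $\gn_p$ be the $\Q_p$-span of $\log N$ in $\prod_{v\in S,\,v|p}\gu(\K_v)$, and put
$$\chi_S(N):=\sum_p\chi(\gn_p)\in[0,\infty].$$

\begin{theo}
\label{maintheorem}
Let $\mu$ be a probability measure of finite entropy on $A(\K)$, and let $S$ be any set of admissible places. Then
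\begin{equation}
\label{formula}
h_S=\min_{N\in\kN}\big(h(\mu_N)+\chi_S(N)\big).
\end{equation}
Hence $(\mathbf{B}_S,\nu_S)$ is the Poisson boundary of $(A(\K),\mu)$ if and only if
\begin{equation}
\label{criterion}
h(\mu)-h(\mu_N)\le\chi_S(N)\quad\text{for every }N\in\kN .
\end{equation}
\end{theo}

For example, let $\K=\Q$, $d=3$, and let $\Gamma$ be Zariski dense in the triangular group. Put $\chi_{ij}=\sum_{p\in S}(\phi_p(j)-\phi_p(i))^+$. Let $\mu'$ and $\mu''$ be the laws of the upper left and lower right blocks of size $2$, and let $\bar\mu$ be their joint law. Then $h_S$ is the smallest of the five numbers
\begin{gather*}
h(\mu),\qquad h(\bar\mu)+\chi_{13},\qquad h(\mu')+\chi_{23}+\chi_{13},\\
h(\mu'')+\chi_{12}+\chi_{13},\qquad \chi_{12}+\chi_{23}+\chi_{13}.
\end{gather*}

Condition \eqref{criterion} can often be checked without computing any entropy.

\begin{cor}
\label{cor1}
Assume that $\mu$ has finite entropy and that
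\begin{equation}
\label{diagonal}
\sum_v\sum_{i=1}^d\int\big|\ln|a_{i,i}|_v\big|\,d\mu(a)<\infty .
\end{equation}
Let $S$ be the set of places at which $C_v(\mu)$ is not a point. If these places are admissible, then $(\mathbf{B}_S,\nu_S)$ is the Poisson boundary.
\end{cor}

This contains the main theorem of \cite{Sch}, whose hypothesis implies \eqref{diagonal}, the admissibility of every place, and finite entropy \cite[Proposition 2.2]{Sch}. In section \ref{secnf} we give a measure of finite entropy for which every place is admissible and every $C_v(\mu)$ is a point, but whose Poisson boundary is not trivial. So \eqref{diagonal} cannot simply be omitted. It is not needed, however, when the contraction is strong.

\begin{cor}
\label{cor2}
Assume that $\mu$ has finite entropy, and let $S$ be a set of admissible places such that
$$\sum_p\ \max_{v\in S,\,v|p}\big(\phi_v(j)-\phi_v(i)\big)^+\ge h(\mu)\quad\text{for all }i<j,$$
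an empty maximum being $0$. Then $(\mathbf{B}_S,\nu_S)$ is the Poisson boundary.
\end{cor}

For finite $S$ our proof uses no arithmetic. It gives the following statement, with the same definitions as above.

\begin{theo}
\label{localtheorem}
Let $(\K_v)_{v\in S}$ be a finite family of local fields of characteristic zero. Formula \eqref{formula} holds for every countably supported probability measure of finite entropy on $\prod_{v\in S}A(\K_v)$ which satisfies \eqref{moment} for all $v\in S$.
\end{theo}

The proof is by induction, so we need a class of groups which is stable under quotients. For finitely many $p$, let $G_p=U_p\rtimes T_p$ be the group of $\Q_p$-points of a linear algebraic group, with $U_p$ unipotent and $T_p$ diagonalizable over a finite extension. Let $\mu$ be a measure on $\prod_pG_p$, with finite entropy and a logarithmic moment, such that $\Gamma$ has a Zariski dense projection in each $G_p$. Let $U=\prod_pU_p$, and let $D$ be the projection of $\Gamma$ to $\prod_pT_p$, with the \textit{discrete} topology. We call the locally compact group
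$$G:=U\rtimes D,$$
together with $\mu$, a \textit{model}.

Splitting the Lie algebras $\gu_p$ according to the sign of the exponents gives three subgroups $U^-$, $U^0$, $U^+$ of $U$. The walk has a limit $\xi$ in $B:=G/U^0U^+D$ (Lemma \ref{lln}), and we put $h_G:=I(g_1;\xi)$.

An \textit{ideal} is a normal subgroup of $G$ of the form $N=\prod_p\exp\gn_p$, where $\gn_p$ is a subalgebra of $\gu_p$. We put $\chi(N)=\sum_p\chi(\gn_p)$. The quotient $G/N$, with the image $\mu_N$ of $\mu$, is again a model. A \textit{minimal} ideal is one which is minimal among the nontrivial ideals. It lies in the center of one $U_p$ and has a single exponent.

Finally, a bounded function $f$ on $G$ is called \textit{harmonic} if
$$f(x)=\sum_g\mu(g)f(gx)\quad\text{for all }x,\qquad\text{and}\qquad\lim_{u\to1}\ \sup_x|f(xu)-f(x)|=0 .$$

\begin{prop}
\label{prop1}
Every ideal $N$ satisfies $h_{G/N}\le h_G\le h_{G/N}+\chi(N)$.
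\end{prop}

\begin{prop}
\label{prop2}
Let $Z$ be a minimal ideal. If all harmonic functions are $Z$-invariant, then $h_G=h_{G/Z}+\chi(Z)$.
\end{prop}

\begin{prop}
\label{prop3}
If $h_G<h(\mu)$, there is a minimal ideal $Z$ such that either $\chi(Z)=0$, or all harmonic functions are $Z$-invariant.
\end{prop}

Thus either $h_G=h(\mu)$, or $h_G=h_{G/Z}+\chi(Z)$ for some minimal ideal $Z$. By induction on $\sum_p\dim U_p$, every model has an ideal $N$ such that
\begin{equation}
\label{modelformula}
h_G=h(\mu_N)+\chi(N).
\end{equation}

\vspace{0.2cm} Section \ref{secprel} collects the tools. The three propositions are proved in sections \ref{secprop1}, \ref{secprop2} and \ref{secprop3}. In section \ref{secnf} we derive the theorems and corollaries from \eqref{modelformula}. The appendix contains the proof of Lemma \ref{scales}.

\section{Preliminaries}
\label{secprel}

Until the end of section \ref{secprop3} we work in a fixed model. The letters $C$ and $c$ denote positive constants which may change from line to line. They never depend on the parameters called $n$, $t$, $T$ or $\epsilon$.

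\vspace{0.2cm}\noindent\textbf{Entropy:} We use the following facts from \cite{Der,KV,Kai}. Let $\xi$, of law $\nu$, be the limit of the walk in a $\mu$-boundary. Then
$$\frac1nI(x_n;\xi)=I(g_1;\xi)=\sum_g\mu(g)\int\ln\frac{dg\nu}{d\nu}\,dg\nu\le h(\mu),$$
with equality on the right exactly when the $\mu$-boundary is the Poisson boundary. Moreover, a walk of finite entropy on an abelian group has zero asymptotic entropy. So the component $\delta_n$ of $x_n$ in $D$ satisfies $H(\delta_n)=o(n)$.

\vspace{0.2cm}\noindent\textbf{Sizes:} Fix norms on the $\gu_p$. For $u\in U$, $g=u\delta\in G$ and $R\ge1$, put
\begin{gather*}
\lan u\ran=1+\ln^+\max_p\|\log u_p\|,\qquad \kK_R=\{u\in U\mid\lan u\ran\le R\},\qquad\kK=\kK_1,\\
|g|=\lan u\ran+\ln^+\|\Ad\delta\|+\ln^+\|\Ad\delta^{-1}\| .
\end{gather*}
We call $\lan u\ran$ the size of $u$. The set $\kK_R$ is a symmetric compact neighborhood of $1$, with Haar measure at most $e^{CR}$. Since the group law of $U$ is polynomial,
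$$\lan uu'\ran\le C(\lan u\ran+\lan u'\ran),\qquad\lan gug^{-1}\ran\le C(\lan u\ran+|g|),\qquad|g^{-1}|\le C|g| .$$
The product map $U^-\times U^0\times U^+\to U$ is a bijection with polynomial inverse, so the three components of $u$ have size at most $C\lan u\ran$. We identify $B$ with $U^-$ and with its Lie algebra.

The coefficients of a product of unipotent triangular matrices are polynomials of bounded degree in those of the factors. It follows that $|x_n|\le CR_n$, where $R_n=\sum_{i\le n}|g_i|\ge n$. Since $|g_1|$ is integrable, there is a nondecreasing function $\omega$, tending to $0$ at $0$, such that
\begin{equation}
\label{ui}
\E[R_n\mathbf{1}_{\mathcal A}]\le n\,\omega(\pp[\mathcal A])\quad\text{for every event }\mathcal A .
\end{equation}

\vspace{0.2cm}\noindent\textbf{Partitions:} Let $\Lambda$ be a closed subgroup of $U$, and let $\kO\subset\kK$ be a neighborhood of $1$. There is a countable Borel partition $\kQ$ of $G$ into left $\Lambda$-invariant atoms such that
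\begin{itemize}
\item[(Q1)] if $x$ and $x'$ lie in the same atom, then $x'\in\Lambda x\kO$;
\item[(Q2)] every set $\Lambda x\kK_R$ meets at most $e^{C_\kO+CR}$ atoms.
\end{itemize}
The constants do not depend on $\Lambda$, and only $C_\kO\ge1$ depends on $\kO$.

To construct $\kQ$, take a symmetric open neighborhood $\kW$ of $1$ with $\kW^6\subset\kO$. Run through a fixed dense sequence in $G$, and keep a point $y$ when $\Lambda y\kW$ is disjoint from the sets attached to the points already kept. The sets $\Lambda y\kW^3$ cover $G$, and we make them disjoint in their natural order. Property (Q1) is clear. The atoms meeting $\Lambda x\kK_R$ give disjoint left translates of $\kW$ inside $x\kK_R\kK$, whence (Q2). The construction is measurable in $\Lambda$.

If $X$, $Y$ and $R\ge1$ are random and $X\in\Lambda Y\kK_R$ a.s., then (Q2) and the bound $H(\lceil R\rceil)\le C\,\E[R]$ give
\begin{equation}
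\label{count}
H(\kQ(X)\mid Y)\le C_\kO+C\,\E[R].
\end{equation}
When $\kO=\kK$, we write the atom of $x$ as $[x]$ if $\Lambda$ is trivial, and as $[x]_N$ if $\Lambda$ is an ideal $N$. The latter atoms form a partition of the former kind in $G/N$.

\vspace{0.2cm}\noindent\textbf{Smoothing:} Let $\rho$ be uniformly distributed in $\kK$ and independent of all other variables. Every $G$-valued variable $X$ of finite entropy satisfies
\begin{equation}
\label{smooth}
\big|H([X])-I(X;X\rho)\big|\le C .
\end{equation}
Indeed $H([X]\mid X\rho)\le C$ by \eqref{count}, and $I(X;X\rho\mid[X])$ is at most the logarithm of the ratio of the volumes of $\kK^2$ and $\kK$.

\section{Proof of Proposition \ref{prop1}}
\label{secprop1}

\begin{lem}
\label{lln}
Almost surely there is $\xi\in U^-$ such that $x_n=\xi\delta_nv_n$, with $v_n\in U$ and $\lan v_n\ran=o(n)$. Moreover there is a constant $\kappa>0$ such that a.s., for large $n$,
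$$\|x_nb-\xi\|\le e^{-\kappa n}\quad\text{for all }b\in B\text{ with }\lan b\ran\le\kappa n .$$
\end{lem}

\begin{proof}
We use induction on the dimension. Let $Z$ be a minimal ideal, written additively, and let $\lambda$ be its exponent. Lifting the decomposition obtained in $G/Z$, we get $x_n=\xi'z_n\delta_nv'_n$ with $\xi'\in U^-$, $z_n\in Z$ and $\lan v'_n\ran=o(n)$. Since $|x_n^{-1}x_{n+1}|=o(n)$ a.s., the element $\delta_n^{-1}(z_{n+1}-z_n)\delta_n$ has size $o(n)$. By the law of large numbers,
$$\|z_{n+1}-z_n\|\le e^{n\lambda+o(n)} .$$
Put $z=\lim z_n$ if $\lambda<0$, and $z=0$ otherwise. In both cases $\|z_n-z\|\le e^{n\lambda+o(n)}$, so $\xi=\xi'z$ has the required property. The second assertion follows because $\delta_n$ contracts $B$ exponentially.
\end{proof}

We write $\xi_n$ for the limit attached to $(g_{n+i})_{i\ge1}$. Thus $\xi=x_n\xi_n$, and $B$, with the law $\nu$ of $\xi$, is a $\mu$-boundary.

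\begin{lem}
\label{coarse}
We have $H([x_n])=nh_G+o(n)$.
\end{lem}

\begin{proof}
With probability tending to $1$ we have $x_n\in\xi\delta_n\kK_{\epsilon n}$, and we always have $x_n\in\delta_n\kK_{CR_n}$. Since $H(\delta_n)=o(n)$, the bounds \eqref{ui} and \eqref{count} give $H([x_n]\mid\xi)=o(n)$. Hence $H([x_n])\le I(x_n;\xi)+o(n)=nh_G+o(n)$.

Conversely, the chain rule gives
$$I(x_n;x_n\rho)=I(g_1,\dots,g_n;x_n\rho)=\sum_{k=1}^nI(g_1;x_k\rho).$$
The image of $x_k\rho$ in $B$ tends to $\xi$. Mutual information is lower semicontinuous, so $\liminf I(g_1;x_k\rho)\ge h_G$. We conclude by \eqref{smooth}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop1}:} The first inequality holds because the limit of the walk in $G/N$ is a function of $\xi$. For the second, by Lemma \ref{coarse} it is enough to show that
$$H([x_n]\mid[x_n]_N)\le n\chi(N)+o(n).$$
Fix a small $\epsilon>0$. Call $x\in G$ typical if $x=u\delta v$, where $u\in U^-$ and $v\in U$ have size at most $\epsilon n$, and where $\frac1n\ln|\alpha(\delta)|_p$ is within $\epsilon$ of the exponent of $\alpha$ for every weight $\alpha$ of every $\gu_p$. The probability that $x_n$ is not typical tends to $0$. By \eqref{ui} and \eqref{count}, this event contributes $o(n)$.

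Let $x=u\delta v$ and $x'=u'\delta v'$ be typical, with $[x]_N=[x']_N$. The element $\delta^{-1}u^{-1}u'\delta$ of $U^-$ has size at most $C\epsilon n$ modulo $N$. So it equals $mb$, with $m\in N^-:=N\cap U^-$ and $b\in U^-\cap\kK_{C\epsilon n}$. Since $\delta$ contracts $U^-$, the element $\delta m\delta^{-1}=u^{-1}u'\delta b^{-1}\delta^{-1}$ also has size at most $C\epsilon n$. Therefore
$$x'\in u\delta\,\Omega\,\kK_{C\epsilon n},\qquad\text{where }\Omega=\delta^{-1}(N^-\cap\kK_{C\epsilon n})\delta .$$
The set $\Omega(N^-\cap\kK)$ lies in a set of the same form as $\Omega$, so its Haar measure in $N^-$ is at most $e^{n\chi(N)+C\epsilon n}$. Hence $\Omega$ is covered by $Ce^{n\chi(N)+C\epsilon n}$ left translates of $\kK^2$. By (Q2), the typical points of $[x]_N$ lie in at most $e^{n\chi(N)+C\epsilon n}$ atoms $[x']$, for large $n$. It remains to let $\epsilon$ tend to $0$. \hfill$\square$

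\section{Harmonic functions and proof of Proposition \ref{prop2}}
\label{secprop2}

By Proposition \ref{prop1} we may assume that the exponent $\lambda$ of $Z$ is negative. Replacing $\mu$ by its average with the Dirac mass at $1$ changes neither $\nu$ nor the harmonic functions, and it halves $h_G$, $h_{G/Z}$ and $\chi(Z)$. So we may also assume that $\|\mu^{*n}-\mu^{*(n+1)}\|\to0$ in total variation.

For an integer $T$, choose a subset of the ball of radius $e^{-\lambda T}$ in $Z$, with mutual distances larger than $1$ and at least $ce^{T\chi(Z)}$ points. Let $\zeta$ be uniform on this finite set and independent of the walk.

\begin{lem}
\label{absorb}
If all harmonic functions are $Z$-invariant, then for every $T$ we have $H([x_n\zeta])\le H([x_n])+C$ for all large $n$.
\end{lem}

\begin{proof}
Let $z\in Z$, and let $\psi\in L^1(G)$ be the difference of the densities of $z\rho$ and $\rho$ with respect to left Haar measure. Suppose that $f\in L^\infty(G)$ satisfies $f(x)=\sum_g\mu(g)f(gx)$ a.e. Then $x\mapsto\E[f(x\rho)]$ is harmonic, so $\int f\psi=0$. By the Hahn--Banach theorem, $\psi$ lies in the closure of $\{\theta-\mu*\theta\mid\theta\in L^1(G)\}$. Hence $\|\mu^{*n}*\psi\|_1\to0$.

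Since $\zeta$ takes finitely many values, it follows that $I(\zeta;x_n\zeta\rho)\to0$. As $\zeta$ commutes with $\rho$,
$$I(x_n\zeta;x_n\zeta\rho)=I(\zeta;x_n\zeta\rho)+I(x_n;x_n\rho\zeta\mid\zeta)=o(1)+I(x_n;x_n\rho).$$
We conclude by \eqref{smooth}.
\end{proof}

\begin{lem}
\label{backward}
As $T\to\infty$, we have $\sup_nH([x_n]\mid[x_{n+T}\zeta])=o(T)$.
\end{lem}

\begin{proof}
Write each $x\in G$ as $q(x)r(x)$, with $q(x)$ in the group $U^-U^0D$ and $r(x)\in U^+$. Lemma \ref{lln}, applied to the reflected walk, shows that $r(x_n)$ converges in law. In particular it is tight. In this proof we call an element of $U$ small if its size is $o(T)$ in probability, uniformly in $n$.

By Lemma \ref{lln}, $y=g_{n+1}\cdots g_{n+T}$ equals $\xi_n\delta v$, with $\delta\in D$ and $v$ small. Choose a point in each atom, and let $x'=x_ny\zeta k$, with $k\in\kK$, be the point chosen in $[x_{n+T}\zeta]$. Then
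$$x'=q(x_n)\,a\,\delta\,b,\qquad\text{where } a=r(x_n)\xi_n\delta\zeta\delta^{-1}\text{ and }b=vk\text{ are small}.$$
The exponents of $U^-U^0$ are nonpositive, so $a'=q\big(a\,\delta q(b)\delta^{-1}\big)$ is small. We have $q(x')=q(x_n)a'\delta$, that is,
$$x_n=q(x')\delta^{-1}\cdot a'^{-1}r(x_n),$$
and the last factor is small. On the other hand we always have $x_n\in x'\delta^{-1}\kK_{CR}$, where $R=\sum_{i=1}^T|g_{n+i}|$. Since $H(\delta)=o(T)$, the lemma follows from \eqref{ui} and \eqref{count}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop2}:} By \eqref{count} and the choice of $\zeta$,
$$H([x_T\zeta])=I(x_T;[x_T\zeta])+H([x_T\zeta]\mid x_T)\ge H([x_T]_Z)+T\chi(Z)-C .$$
By Lemma \ref{backward} and \eqref{count},
\begin{align*}
H([x_{n+T}\zeta])&=I(x_n;[x_{n+T}\zeta])+H([x_{n+T}\zeta]\mid x_n)\\
&\ge H([x_n])+H([x_T\zeta])-o(T),
\end{align*}
uniformly in $n$. With Lemmas \ref{absorb} and \ref{coarse} we obtain, for each $T$ and all large $n$,
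$$H([x_{n+T}])-H([x_n])\ge T\big(h_{G/Z}+\chi(Z)\big)-o(T).$$
Sum over the multiples $n$ of $T$, and then let $T\to\infty$. This gives $h_G\ge h_{G/Z}+\chi(Z)$. The reverse inequality is part of Proposition \ref{prop1}. \hfill$\square$

\section{Proof of Proposition \ref{prop3}}
\label{secprop3}

Assume that $h_G<h(\mu)$. Consider the ideals $N$ such that
\begin{equation}
\label{resolved}
H(x_nN\mid[x_n])=o(n).
\end{equation}
The ideal $U$ is one of them. By Lemma \ref{coarse}, the trivial ideal is not. Let $M$ be such an ideal of least dimension, and let $Z\subset M$ be a minimal ideal. We fix the $p$ for which $Z\subset U_p$, and write $\gz$ for the Lie algebra of $Z$.

We show that $Z$ has the required property. Suppose, for a contradiction, that its exponent is negative and that some harmonic function $f$ is not $Z$-invariant. From $f$ we will build a polynomial on $B$ which $M$ changes only by translations. We will then resample long blocks of the walk, and estimate in two ways the entropy that this creates in the value of the polynomial.

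\vspace{0.2cm}\noindent\textbf{The periods of $f$ seen from the past:} For a function $F$ on $G$, put $(F\cdot g)(x)=F(gx)$. Let $\kX$ be the closure of $f\cdot G$ for locally uniform convergence. By equicontinuity it is a compact metric space, and $G$ acts continuously on it.

Extend $(g_i)$ to an i.i.d. sequence indexed by $\Z$. For each $x$, the sequence $f(g_{-k}\cdots g_0x)$ is a bounded martingale. Hence
$$F:=\lim_{k\to\infty}f\cdot(g_{-k}\cdots g_0)$$
exists a.s. in $\kX$, and $\E[F]=f$. The sequence $(F\cdot x_k)_{k\ge0}$ is obtained from $F$ by shifting the increments, so it is stationary and ergodic.

Let $\Stab(F)$ be the stabilizer of $F$ in $U$, let $\gl(F)$ be the Lie algebra of the closed subgroup $\Stab(F)\cap U_p$, and put
$$\Lambda(F)=\{u\in\Stab(F)\mid u_p\in\exp\gl(F)\}.$$
These objects are equivariant; for instance $\Lambda(F\cdot g)=g^{-1}\Lambda(F)g$.

The subgroup $\Lambda(F)$ is open in $\Stab(F)$. To see this, it suffices to check that an element close to $1$ in a closed subgroup $L$ of $U$ has all its components in $L$. We may assume that $L\subset U_\infty\times O$, where $O$ is a product of compact open pro-$q$ subgroups of the $U_q$, $q<\infty$. The projection of $L$ to $U_\infty$ is then closed. An element $u$ of its identity component is a $k!$-th power there for every $k$. Lifting the roots to $L$ and letting $k\to\infty$ gives $(u,1)\in L$. Finally, each component of an element of $O$ is a limit of powers of that element, because the primes $q$ are distinct.

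For $b\in B$, let $\gp_b$ be the Lie algebra of the stabilizer of $b$ in $U_p$.

\begin{lem}
\label{transverse}
Almost surely, $\gz\not\subset\gl(F)+\gp_\xi$.
\end{lem}

\begin{proof}
The event $Z\subset\Stab(F)$ is shift invariant. It cannot have probability $1$, since $f=\E[F]$. So it is negligible.

If $\gz\subset\gl(F)$, then $\Stab(F)$ contains a ball of $Z$ around the origin. Since the exponent of $Z$ is negative, $\Stab(F\cdot x_k)$ contains balls of $Z$ whose radii tend to infinity. By Poincar\'e recurrence this implies, outside a null set, that $Z\subset\Stab(F)$. So the event $\gz\subset\gl(F)$ is negligible too.

If $\gz\subset\gl(F)+\gp_\xi$, choose a linear map $\tau:\gz\to\gp_\xi$ with $X+\tau X\in\gl(F)$ for all $X\in\gz$. Then
$$X+\Ad(x_k^{-1})\,\tau\Ad(x_k)X\in\gl(F\cdot x_k).$$
By Lemma \ref{lln}, the norm of $\Ad(x_k^{-1})$ on $\gp_\xi=\Ad(\xi)(\gu_p^0+\gu_p^+)$ is at most $e^{o(k)}$. The norm of $\Ad(x_k)$ on $\gz$ decays exponentially. Hence $\dist(X,\gl(F\cdot x_k))\to0$, uniformly on the unit ball of $\gz$. Recurrence now gives $\gz\subset\gl(F)$ outside a null set.
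\end{proof}

\noindent\textbf{A polynomial on the boundary:} Let $\LL$ be a finite extension of $\Q_p$ over which $T_p$ is diagonalizable. By a polynomial we mean a function on $B$, with values in $\LL$, which is polynomial in the $p$-component and does not depend on the other components. The space of polynomials is an increasing union of finite dimensional algebraic representations of $G_p$.

In such a representation, a subspace which is stable under the support of $\mu$ is stable under $\Gamma$, and hence under $G$ by Zariski density. This applies to the polynomials which vanish $\nu$-a.e., because $\nu$ is stationary. Since $G$ is transitive on $B$, we get:
\begin{equation}
\label{dense}
\text{a polynomial which vanishes $\nu$-a.e. is zero.}
\end{equation}

\begin{lem}
\label{polynomial}
There is a polynomial $\varphi$, not $M$-invariant, with the following properties.
\begin{itemize}
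\item[(i)] For all $g\in G$ we have $\varphi\circ g=a(g)\varphi+\beta_g$, where $\beta_g$ is $M$-invariant, and $a:G\to\LL^*$ is a character which is trivial on $U$ and satisfies $\int\ln|a|_p\,d\mu<0$.
\item[(ii)] For some $r$, if $F^1,\dots,F^r$ are independent copies of $F$, then with positive probability $\varphi=\varphi_1+\dots+\varphi_r$, where $\varphi_i$ is a $\Lambda(F^i)$-invariant polynomial with degree and coefficients bounded by a constant.
\end{itemize}
\end{lem}

\begin{proof}
Let a unipotent group act algebraically on an affine space in characteristic zero. Its rational invariants are quotients of invariant polynomials, and their transcendence degree is the codimension of a generic orbit (Rosenlicht; see \cite[\S2.3 and \S3.2]{PV}). So on a nonempty Zariski open set, the tangent space to the orbit is the common kernel of the differentials of the invariant polynomials.

Apply this to $\exp\gl(F)$. Since $\xi$ is independent of $F$, Lemma \ref{transverse} and \eqref{dense} show that, for a.e. $F$, this open set contains a point $b$ with $\gz\not\subset\gl(F)+\gp_b$. Hence some polynomial is invariant under $\exp\gl(F)$ but not under $Z$, and so not under $M$.

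Choose a finite dimensional $G$-stable space $V$ of polynomials which contains such a polynomial with positive probability. Let $V(F)$ and $V^M$ be the subspaces fixed by $\exp\gl(F)$ and by $M$. Let $V_0$ be the smallest subspace which contains $V(F)$ a.s. If $\mu(g)>0$, the law of $F\cdot g$ is absolutely continuous with respect to that of $F$, and $V(F\cdot g)=V(F)\circ g$. So $V_0$ is stable under the support of $\mu$, and hence under $G$.

The representation $V_0/(V_0\cap V^M)$ is nonzero, so it contains a $U$-fixed eigenvector of $G$. Let $\varphi\in V_0$ represent it, and let $a$ be its character. As $a$ occurs in the polynomials modulo the constants, it is a nonempty product of weights of $\gu_p^-$. This proves (i).

By the minimality of $V_0$, the spaces $V(F^1),\dots,V(F^r)$ span $V_0$ with positive probability when $r=\dim V_0$. This gives (ii), if the constant is large enough.
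\end{proof}

By (i), the map $m\mapsto\beta_m=\varphi\circ m-\varphi$ is a nonzero algebraic homomorphism from $M$ to the additive group $V$, and
\begin{equation}
\label{equivariance}
\beta_{gmg^{-1}}(gb)=\varphi(gmb)-\varphi(gb)=a(g)\beta_m(b)\qquad(g\in G,\ m\in M,\ b\in B).
\end{equation}
So its kernel $M'$ is an ideal strictly contained in $M$. Also, by \eqref{dense} and compactness, there is $\theta>0$ such that
\begin{equation}
\label{nondeg}
\pp\big[\theta\|\psi\|\le|\psi(\xi)|_p\le\theta^{-1}\|\psi\|\big]\ge\theta\qquad\text{for all }\psi\in V .
\end{equation}

\vspace{0.2cm}\noindent\textbf{Entropy scale by scale:} Consider $\Q_p^q$ with the maximum norm. The following definitions apply to $V$ and to $\LL$ after a choice of bases over $\Q_p$.

If $p<\infty$, put $\ell=p$, let $\kD_j$ be the partition into closed balls of radius $p^{-j}$, and say that $w$ has \textit{level} $j$ if $\|w\|=p^{-j}$. If $p=\infty$, put $\ell=2$, and say that $w$ has level $j$ if $2^{-j-2}<\|w\|\le2^{-j-1}$. In that case $(\kD_j)_{j\in\Z}$ are the nested partitions into cubes of side $2^{-j}$, translated by an independent Haar distributed element of $\varprojlim\R^q/2^{-j}\Z^q$. All entropies are understood conditionally on this translation.

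For a random vector $W$ with finitely many values, put
$$e_j(W)=H\big(\kD_{j+1}(W)\mid\kD_j(W)\big),\qquad\pi_j(W)=\max\pp[W'-W''\text{ has level }j].$$
The maximum is over all exchangeable pairs $(W',W'')$ with $W'$ distributed as $W$. Both quantities are unchanged when $W$ is translated. Conditioning decreases $e_j$ on average, and $\sum_je_j(W)=H(W)$. The next lemma is proved in the appendix.

\begin{lem}
\label{scales}
The following hold, with constants depending only on $p$ and $q$.
\begin{itemize}
\item[(i)] If $W_1,\dots,W_k$ are independent, then
$$e_j(W_1+\dots+W_k)\ge c\Big(1-\prod_i\big(1-\pi_j(W_i)\big)\Big)\ge c\max_i\pi_j(W_i).$$
\item[(ii)] Suppose that, for every $k$, a sum of $k$ independent copies of $W$ takes at most $(k+1)^L$ values. Then for every $k\ge1$ the set $J=\{j\mid\pi_j(W)\ge1/k\}$ satisfies
$$|J|\le CL\ln(k+1),\qquad H(W)\le C|J|+CLk^{-1/4}\ln(k+1).$$
\end{itemize}
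\end{lem}

\noindent\textbf{The skeleton of a block:} The ideal $M'$ does not satisfy \eqref{resolved}. So there is $c_0>0$ such that $H(x_nM'\mid[x_n])\ge3c_0n$ for infinitely many $n$. From now on $n$ is a large integer with this property.

Fix $T_0$ with $H(x_{T_0}M)\le T_0(h(\mu_M)+c_0/2)$. Given a finite set $A\subset\Gamma$, put $\hat y=y$ if $y\notin A$, and $\hat y=*$ if $y\in A$. Since $\mu$ has finite entropy, we can fix $A$ so that $H(\hat x_{T_0})\le c_0/2$. Cut $(g_1,\dots,g_n)$ into strings of length $T_0$, with products $y_1,y_2,\dots$, and a remainder of length less than $T_0$. Let $\sigma'$ consist of the cosets $y_iM$, the symbols $\hat y_i$ and the remainder. Then
\begin{equation}
\label{cost}
H(\sigma')\le n\big(h(\mu_M)+c_0\big)+O(1).
\end{equation}
We call $\sigma=(\sigma',[x_n])$ the \textit{skeleton} of $(g_1,\dots,g_n)$. Since $\sigma'$ determines $x_nM$,
$$H(\sigma'\mid[x_n])\le H(x_nM\mid[x_n])+H(\sigma')-H(x_nM)\le c_0n+o(n).$$
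Therefore $H(x_nM'\mid\sigma)\ge c_0n$ for large $n$.

For each value of $\sigma$, fix a sequence with this skeleton, and call its products $y_i^*$ and $x_n^*$. Put $W=\beta_m$, where $x_n=x_n^*m$. Then $H(W\mid\sigma)=H(x_nM'\mid\sigma)\ge c_0n$.

The element $m$ is a product of conjugates of the elements $(y_i^*)^{-1}y_i\in M$, and the conjugating elements are determined by $\sigma$. So, given $\sigma$, the vector $W$ is a sum of at most $n$ terms, each with at most $|A|$ possible values. A sum of $k$ copies of $W$ therefore takes at most $(k+1)^{|A|n}$ values.

Apply Lemma \ref{scales} (ii) to the conditional law of $W$ given $\sigma$, and average. For a large enough $k_0$, independent of $n$, the set $J(\sigma)=\{j\mid\pi_j(W\mid\sigma)\ge1/k_0\}$ satisfies
\begin{equation}
\label{manyscales}
|J(\sigma)|\le Cn,\qquad\E|J(\sigma)|\ge cn .
\end{equation}

\vspace{0.2cm}\noindent\textbf{Resampling:} Let $\tau_1,\tau_2,\dots$ be independent and uniform in $\{1,\dots,n\}$, and independent of the increments. Put $t_0=0$, $s_k=t_{k-1}+\tau_k$ and $t_k=s_k+n$. The $k$-th \textit{block} is $(g_i)_{s_k<i\le t_k}$, and $\sigma_k$ is its skeleton.

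For each $k$, independently, draw a new block from the conditional law of a block given the skeleton $\sigma_k$. The new product is the old one multiplied on the right by some $\eta_k\in M\cap\kK$. Let $X_t$ be the product of the first $t$ increments, after each block with $t_k\le t$ has been replaced:
$$X_t=\Big(\prod_{t_k\le t}x_{t_k}\eta_kx_{t_k}^{-1}\Big)x_t .$$
For fixed $t$, and given the $\tau_k$, the increments forming $X_t$ are i.i.d. with law $\mu$.

Let $\kR$ be the $\sigma$-field generated by $(g_i)_{i\ge1}$ and the $\tau_k$. By \eqref{equivariance},
\begin{equation}
\label{sum}
Y_t:=\varphi(X_t\xi_t)=\varphi(\xi)+\sum_{t_k\le t}\Delta_k,\qquad\Delta_k:=a(x_{t_k})\,\beta_{\eta_k}(\xi_{t_k}).
\end{equation}
Given $\kR$, the $\Delta_k$ are independent and take finitely many values. With $\kappa$ as in Lemma \ref{lln}, put $\gamma=\kappa/(2\ln\ell)$ and
$$\kH_t:=H\big(\kD_{\lceil\gamma t\rceil}(Y_t)\mid\kD_0(Y_t),\kR\big)=\E\sum_{0\le j<\gamma t}e_j(Y_t\mid\kR).$$

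\begin{lem}
\label{lower}
There is $c>0$, independent of $n$, such that $\liminf_{t\to\infty}\kH_t/t\ge c$.
\end{lem}

\begin{proof}
The real random walk $\Sigma_t=-\ln|a(x_t)|_p/\ln\ell$ has a positive mean step $\bar s$. In particular it is transient. So the expected time it spends in an interval of given length is bounded, uniformly in the position of the interval. Put $J_k=J(\sigma_k)$, and let $I_k$ be the set of integers within distance $C_0$ of $\Sigma_{t_k}+J_k$, where $C_0$ is a large constant.

\vspace{0.1cm}\noindent\textit{First step: each block contributes at many scales.} Let $j\in J_k$. The conditional law of $\beta_{\eta_k}$ given $\kR$ is a translate of the law of $W$ given $\sigma=\sigma_k$. So it has an exchangeable coupling whose difference has level $j$ with probability at least $1/k_0$. We may choose the law of this difference as a function of $\sigma_k$ and $j$.

The point $\xi_{t_k}$ has law $\nu$ and is independent of $(\sigma_k,x_{t_k})$. Evaluate the coupling at $\xi_{t_k}$ and multiply by $a(x_{t_k})$. By \eqref{nondeg}, with probability at least $\theta/k_0$ the resulting difference has a level within $C_0$ of $\Sigma_{t_k}+j$. Summing over $j\in J_k$ and using \eqref{manyscales}, we get
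\begin{equation}
\label{firstmoment}
\E\sum_{i\in I_k}\pi_i(\Delta_k\mid\kR)\ge\frac{\theta\,\E|J_k|}{k_0(2C_0+1)}\ge cn .
\end{equation}

\noindent\textit{Second step: different blocks share few scales.} For $k<k'$, the cardinality $|I_k\cap I_{k'}|$ is at most $2C_0+1$ times the number of pairs $(j,j')\in J_k\times J_{k'}$ such that
$$\big|(\Sigma_{s_{k'}}-\Sigma_{t_k})+(\Sigma_{t_{k'}}-\Sigma_{s_{k'}})+j'-j\big|\le2C_0 .$$
Condition on the $\tau_i$, and put $l=s_{k'}-t_k$. The first bracket is distributed as $\Sigma_l$ and is independent of the two blocks. These blocks determine all the other terms, and their joint law does not depend on $k'$ or on the $\tau_i$.

The numbers $s_{k'}-s_{k+1}$, $k'>k$, are more than $n$ apart and are independent of $\tau_{k+1}$. Hence $\sum_{k'>k}\pp[s_{k'}-t_k=l]\le1/n$ for every $l$. By \eqref{manyscales},
\begin{equation}
\label{secondmoment}
\sum_{k'>k}\E|I_k\cap I_{k'}|\le\frac{Cn^2}{n}\,\sup_{x\in\R}\ \sum_{l\ge0}\pp\big[|\Sigma_l-x|\le2C_0\big]\le Cn .
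\end{equation}

\noindent\textit{Third step: conclusion.} Let $\gamma'=\min(1/2,\gamma/(4\bar s))$ and $K=\lfloor\gamma't/n\rfloor$. Since $kn\le t_k\le2kn$, the first $K$ blocks occur in \eqref{sum}. The finite set $J_k$ has a law which does not depend on $k$. So by the law of large numbers, $I_k\subset[0,4\bar skn)$ with probability tending to $1$ as $k\to\infty$. For $k\le K$ this interval lies in $[0,\gamma t)$.

Let $N_i$ be the number of $k\le K$ with $i\in I_k$, and let $w_i=\max_{k\le K}\pi_i(\Delta_k\mid\kR)\le1$. Recall that $|I_k|\le Cn$. By \eqref{firstmoment}, the Cauchy--Schwarz inequality and \eqref{secondmoment}, as $t\to\infty$,
$$cKn-o(t)\le\E\sum_{0\le i<\gamma t}N_iw_i\le(CKn)^{1/2}\Big(\E\sum_{0\le i<\gamma t}w_i\Big)^{1/2}.$$
Lemma \ref{scales} (i) gives $e_i(Y_t\mid\kR)\ge cw_i$. Since $Kn/t\to\gamma'$, the result follows.
\end{proof}

\begin{lem}
\label{upper}
The quantity $\liminf_{t\to\infty}\kH_t/t$ tends to $0$ as $n\to\infty$.
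\end{lem}

\begin{proof}
Fix $\epsilon\in(0,1)$. We make the following choices, in this order. None of them depends on $n$.
\begin{itemize}
\item A compact neighborhood $\kO\subset\kK$ of $1$ such that $\Stab(F)\cap\kO\subset\Lambda(F)$ with probability at least $1-\epsilon$.
\item An integer $T\ge C_\kO/\epsilon$, and an open neighborhood $\kO'$ of $1$ in $U$ such that $x_T^{-1}\kO'x_T\subset\kK$ with probability at least $1-\epsilon$.
\item A number $\alpha>0$ such that, with probability at least $1-2\epsilon$,
\begin{equation}
\label{rigid}
u\in\kO\ \text{ and }\ \dist(F\cdot u,F)\le2\alpha\quad\Longrightarrow\quad u\in\Lambda(F)\kO' .
\end{equation}
This is possible because, on the event of the first item, the compact set $\kO\setminus\Lambda(F)\kO'$ does not meet $\Stab(F)$.
\item An integer $n_0$ such that $\dist(F,f\cdot(g_{1-n_0}\cdots g_0))\le\alpha$ with probability at least $1-\epsilon$.
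\end{itemize}
Let $n>T$. Let $\kQ$ be the partition attached to $\Lambda=\Lambda(F)$ and $\kO$, and let $\kR'$ be generated by $\kR$ and $(g_i)_{i\le0}$.

\vspace{0.1cm}\noindent\textit{First step: resampling creates little entropy modulo $\Lambda$.} Condition on the $\tau_k$. Let $s$ be a multiple of $T$, and put $y=g_{s+1}\cdots g_{s+T}$ and $R=\sum_{i=1}^T|g_{s+i}|$. Let $\tilde X_s$ be a copy of $X_s$, conditionally independent of everything else given $\kR'$ and $\kQ(X_s)$. Then
$$E_s:=H\big(\kQ(X_{s+T})\mid\kQ(X_s),\kR'\big)=H\big(\kQ(X_{s+T})\mid\tilde X_s,\kR'\big).$$
At most one block ends in $(s,s+T]$, and all the $\eta_k$ lie in $\kK$. With (Q1) this gives
\begin{equation}
\label{crude}
X_{s+T}\in\Lambda\tilde X_s\,y\,\kK_{CR}.
\end{equation}
So $E_s\le CT$ by \eqref{count}.

Suppose now that no block ends in $(s-n_0,s+T]$. Then $X_{s+T}=X_sy$, and the increments $g_{s-n_0+1},\dots,g_s$ have not been replaced in $X_s$. The function $F'=F\cdot X_s$ has the law of $F$. With probability at least $1-\epsilon$, it is within $\alpha$ of $f\cdot(g_{s-n_0+1}\cdots g_s)$. The latter function is $\kR'$-measurable, so the same estimate holds for $F\cdot\tilde X_s$.

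By (Q1) we have $\tilde X_s\in\Lambda X_su$ with $u\in\kO$, and then $F\cdot\tilde X_s=F'\cdot u$. Apply \eqref{rigid} to $F'$, and recall that $\Lambda(F')=X_s^{-1}\Lambda X_s$. We find that $\tilde X_s\in\Lambda X_s\kO'$ with probability at least $1-4\epsilon$. Hence
$$\pp\big[X_{s+T}\in\Lambda\tilde X_s\,y\,\kK\big]\ge1-5\epsilon .$$
Using \eqref{crude} on the complementary event, we deduce from \eqref{ui} and \eqref{count} that $E_s\le CT(\epsilon+\omega(5\epsilon))$.

Each block excludes at most $n_0/T+2$ values of $s$ from this argument, and the ends of the blocks are more than $n$ apart. Sum over $s$ and average over the $\tau_k$. For large multiples $t$ of $T$ we obtain
\begin{equation}
\label{modlambda}
H(\kQ(X_t)\mid\kR')\le C\epsilon't,\qquad\epsilon':=\epsilon+\omega(5\epsilon)+\frac{n_0+2T}{n}.
\end{equation}

\noindent\textit{Second step: several pasts determine $Y_t$.} Take $r$ independent copies of $(g_i)_{i\le0}$, independent of all the other variables. The event of Lemma \ref{polynomial} (ii) has a fixed positive probability. So by \eqref{modlambda}, for each such $t$ we can fix an outcome of this event for which the corresponding subgroups $\Lambda^i$ and partitions $\kQ^i$ satisfy
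$$\sum_{i=1}^rH(\kQ^i(X_t)\mid\kR)\le C\epsilon't .$$
Let $\tilde X_t$ be a conditionally independent copy of $X_t$ given $\kR$ and these $r$ atoms. Then $\tilde X_t\in\Lambda^iX_tu_i$ with $u_i\in\kK$, and therefore
$$\varphi(\tilde X_t\xi_t)-Y_t=\sum_{i=1}^r\big(\varphi_i(X_tu_i\xi_t)-\varphi_i(X_t\xi_t)\big).$$
Now $X_t$ has the law of $x_t$, and $\xi_t$ has law $\nu$. By Lemma \ref{lln}, with probability tending to $1$, the set $X_t\kK\xi_t$ has diameter at most $2e^{-\kappa t}$ and lies in the ball of radius $t$. For large $t$, the last sum is then at most $\ell^{-\gamma t}$ in norm, which leaves boundedly many possibilities for $\kD_{\lceil\gamma t\rceil}(Y_t)$. In all cases there are at most $e^{Ct}$ possibilities, given $\kD_0(Y_t)$. It follows that
$$H\big(\kD_{\lceil\gamma t\rceil}(Y_t)\mid\kD_0(Y_t),\kR,\kQ^1(X_t),\dots,\kQ^r(X_t)\big)=o(t).$$
Thus $\liminf\kH_t/t\le C\epsilon'$. Let $n\to\infty$, and then $\epsilon\to0$.
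\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop3}:} Lemmas \ref{lower} and \ref{upper} contradict each other for large $n$. So either the exponent of $Z$ is nonnegative, which means that $\chi(Z)=0$, or every harmonic function is $Z$-invariant. \hfill$\square$

\section{The case of a number field}
\label{secnf}

\noindent\textbf{Proof of Theorem \ref{localtheorem}:} View $\prod_{v|p}A(\K_v)$ as an algebraic group over $\Q_p$, and let $G_p$ be the Zariski closure of the projection of $\Gamma$. In characteristic zero, a linear algebraic group is the semidirect product of its unipotent radical and a reductive subgroup. Moreover every reductive subgroup is conjugate into this one by a rational point of the unipotent radical \cite{Mos}. So after conjugating $\Gamma$ by a unipotent triangular element, which changes no term of \eqref{formula}, we have $G_p=U_p\rtimes T_p$ with $T_p$ diagonal.

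This defines a model. Its space $B$ embeds equivariantly in $\mathbf{B}_S$, and the decomposition of Lemma \ref{lln} shows that $x_nb\to\xi$ for every $b\in\mathbf{B}_S$. Thus $h_S=h_G$.

If $N\in\kN$, then $\bar N=\prod_p\exp\gn_p$ is an ideal. By Proposition \ref{prop1},
$$h_S\le h_{G/\bar N}+\chi(\bar N)\le h(\mu_N)+\chi_S(N).$$
Conversely, let $N$ be an ideal satisfying \eqref{modelformula}, and put $N'=\Gamma\cap N$. Then $h(\mu_{N'})=h(\mu_N)$ and $\chi_S(N')\le\chi(N)$. So $N'$ gives equality. \hfill$\square$

\vspace{0.2cm}\noindent\textbf{Proof of Theorem \ref{maintheorem}:} Let $S_k$ be the set of places of $S$ which lie above $\infty$ or above one of the first $k$ primes. Put $\Phi_k(N)=h(\mu_N)+\chi_{S_k}(N)$. We know that $h_{S_k}=\min\Phi_k$. Also $h_{S_k}\to h_S$, by martingale convergence, and $\chi_{S_k}(N)$ increases to $\chi_S(N)$. So it is enough to find one $N$ which minimizes $\Phi_k$ for all large $k$.

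Entropy is submodular and $\chi$ is additive in exact sequences, so
$$\Phi_k(N\cap N')+\Phi_k(NN')\le\Phi_k(N)+\Phi_k(N').$$
Suppose that $N$ minimizes $\Phi_k$ and $N'$ minimizes $\Phi_{k+1}$. Then $\Phi_k(N\cap N')\le\Phi_k(N')$. The difference $\Phi_{k+1}-\Phi_k$ is nondecreasing with respect to inclusion, so $N\cap N'$ also minimizes $\Phi_{k+1}$.

We thus obtain a decreasing sequence of minimizers $N_k$. For large $k$, the $\Q$-span of $\log N_k$ in $\gu(\K)$ is a fixed Lie algebra $\gn$. The group $N=\Gamma\cap\exp\gn$ contains $N_k$ and has the same spans, so it minimizes $\Phi_k$ too. This proves \eqref{formula}. The second assertion follows from the entropy criterion recalled in section \ref{secprel}. \hfill$\square$

\vspace{0.2cm}\noindent\textbf{Proof of Corollary \ref{cor1}:} We check \eqref{criterion}. As above, we may assume that $N=\Gamma\cap\exp\gn$, where $\gn$ is the $\Q$-span of $\log N$. List the positions $(i,j)$, $i<j$, so that $j-i$ is nondecreasing. Let $\gn^l$ be the set of elements of $\gn$ which vanish at the first $l$ positions, and put $N^l=\Gamma\cap\exp\gn^l\in\kN$.

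Fix $l\ge1$, and let $(i,j)$ be the $l$-th position. The coefficient at this position identifies $\gn^{l-1}/\gn^l$ with a subspace $W$ of $\K$, and it embeds $N^{l-1}/N^l$ in $W$. Conjugation by $g$ acts on $W$ as multiplication by $\alpha(g)=g_{i,i}/g_{j,j}$. So $W$ is a vector space over the field $\LL=\Q(\alpha(\Gamma))$, say of dimension $r$. For a place $w$ of $\LL$ above $p$, put $d_w=[\LL_w:\Q_p]$ and $\lambda_w=\int\ln|\alpha|_w\,d\mu$.

Construct $\sigma'$ as in section \ref{secprop3}, with $N^{l-1}$ in place of $M$ and with an arbitrary $c_0>0$. This construction uses finite entropy only. Given $\sigma'$, the coset $x_nN^l$ is determined by a sum
$$\sum_{k\le n/T_0}\alpha(x_{(k-1)T_0})\,b_k,$$
where $b_k$, the image of $y_k(y_k^*)^{-1}$, lies in a fixed finite subset of $W$. Each of the $r$ coordinates $z\in\LL$ of this sum satisfies
$$|z|_w\le r_w:=C_w\,n^{\iota_w}\max_{0\le t\le n}|\alpha(x_t)|_w,$$
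where the maximum is taken over the multiples $t$ of $T_0$. Here $C_w\ge1$ equals $1$ for almost all $w$, and $\iota_w$ is $1$ for archimedean $w$ and $0$ otherwise. The radii $r_w$ are at least $1$ and are determined by $\sigma'$.

Since $\LL$ is discrete in its ring of adeles, there are at most $C\prod_wr_w^{d_w}$ such $z$. By the law of large numbers, and by dominated convergence using \eqref{diagonal}, we have $\frac1n\sum_wd_w\E[\ln r_w]\to\sum_wd_w\lambda_w^+$. Now use \eqref{cost} and let $c_0\to0$. We get
$$h(\mu_{N^l})-h(\mu_{N^{l-1}})\le r\sum_wd_w\lambda_w^+=r\sum_wd_w(-\lambda_w)^+=\sum_p\chi(W\otimes_\Q\Q_p).$$
The first equality is the product formula, integrated with the help of \eqref{diagonal}.

Summing over $l$ gives $h(\mu)-h(\mu_N)\le\sum_p\chi(\gn\otimes_\Q\Q_p)$. The kernel of the map $\gn\otimes_\Q\Q_p\to\gn_p$ lies in $\prod_{v|p,\,v\notin S}\gu(\K_v)$, which has no negative exponent. So the last sum is $\chi_S(N)$. \hfill$\square$

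\vspace{0.2cm}\noindent\textbf{Proof of Corollary \ref{cor2}:} Let $N\in\kN$ be nontrivial, and let $(i,j)$ be the first position, in the above order, at which $\log N$ does not vanish identically. For $v\in S$ above $p$, the coefficient $(i,j)$ maps $\gn_p$ equivariantly onto a nonzero subspace of $\K_v$, with exponent $\phi_v(i)-\phi_v(j)$. Hence $\chi(\gn_p)\ge(\phi_v(j)-\phi_v(i))^+$. So $\chi_S(N)\ge h(\mu)$, and \eqref{criterion} holds. \hfill$\square$

\vspace{0.2cm}\noindent\textbf{An example:} Let $p_1<p_2<\cdots$ be the prime numbers, and put $n_0=1$. For $k\ge1$, let $n_k$ be the least integer such that
$$a_k:=p_{k+1}^{\,n_k}\,p_k^{-3n_{k-1}}\ge1 .$$
Let $\mu$ give mass $2^{-k-1}$ to each of the two matrices
$$\begin{pmatrix}a_k&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}a_k&1\\0&1\end{pmatrix}.$$
Its entropy is finite. Every place of $\Q$ is admissible, because $1<a_k\le p_{k+1}$ and each prime occurs in at most two of the $a_k$. Clearly $\phi_\infty(1)>0$ and $\phi_2(1)>0$, and for $k\ge1$,
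$$\phi_{p_{k+1}}(1)=\big(3\cdot2^{-k-1}-2^{-k}\big)\,n_k\ln p_{k+1}>0 .$$
Since $\phi_v(2)=0$, all the cells $C_v(\mu)$ are points.

For the reflected measure $\check\mu$, the real cell is a line. The support of $\check\mu$ has no common fixed point on this line, so the line is a nontrivial $\check\mu$-boundary. Hence $h(\mu)=h(\check\mu)>0$, and the Poisson boundary of $\mu$ is not trivial.

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{scales}:} (i) Suppose first that $W$ is uniform on two points whose difference has level $j$. If $p<\infty$, these points lie in the same atom of $\kD_j$ and in different atoms of $\kD_{j+1}$. If $p=\infty$, this happens with probability at least $2^{-q-1}$. So $e_j(W)\ge2^{-q-1}\ln2$.

In general, realize the $W_i$ as the first members of independent exchangeable pairs which attain $\pi_j(W_i)$. Given the unordered pairs, the $W_i$ are independent and each is uniform on its pair. With probability $1-\prod_i(1-\pi_j(W_i))$, some pair has a difference of level $j$. On this event select the first such pair, and condition also on all the other summands. We are then in the two-point case. Since conditioning decreases $e_j$ on average, (i) follows.

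\vspace{0.1cm}\noindent(ii) Apply (i) to $k$ independent copies of $W$. Their sum has $e_j\ge c(1-1/e)$ for every $j\in J$, and its entropy is at most $L\ln(k+1)$. This gives the bound on $|J|$.

We next show that
\begin{equation}
\label{fourthroot}
H(W)\le C\sum_j\pi_j(W)^{1/4}.
\end{equation}
Fix $j$. Let $W'$ be a conditionally independent copy of $W$ given the partitions and $\kD_j(W)$. The pair $(W,W')$ is exchangeable. Let $\varepsilon_j$ be the probability that $\kD_{j+1}$ separates $W$ from $W'$. A probability vector $(u_i)$ with boundedly many coordinates has entropy at most $C(1-\sum u_i^2)^{1/2}$. By Jensen's inequality, $e_j(W)\le C\varepsilon_j^{1/2}$.

If $p<\infty$, then $\varepsilon_j\le\pi_j(W)$, and \eqref{fourthroot} follows. If $p=\infty$, a nonzero difference $W-W'$ has some level $i\ge j-1$. The probability that the level is $i$ and that $\kD_{j+1}$ separates the two points is at most $\pi_i(W)$. It is also at most $C2^{j-i}$, because $W$ is independent of the partitions and must lie within $2^{-i}$ of a face of a cube of $\kD_{j+1}$. Bounding the minimum by the geometric mean, we get
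$$\varepsilon_j\le C\sum_{i\ge j-1}\big(2^{j-i}\pi_i(W)\big)^{1/2},\qquad e_j(W)\le C\sum_{i\ge j-1}\big(2^{j-i}\pi_i(W)\big)^{1/4}.$$
Summing over $j$ gives \eqref{fourthroot}.

In \eqref{fourthroot}, the indices $j\in J$ contribute at most $C|J|$. For $i\ge0$, the first bound of (ii), applied with $2^{i+1}k$ in place of $k$, shows that at most $CL\ln(2^{i+1}k+1)$ indices satisfy $2^{-i-1}/k\le\pi_j(W)<2^{-i}/k$. So the indices outside $J$ contribute at most
$$CL\sum_{i\ge0}(2^ik)^{-1/4}\ln(2^{i+1}k+1)\le CLk^{-1/4}\ln(k+1).$$
This proves the second bound. \hfill$\square$

\end{document}
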